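\documentclass[pre,eqsecnum]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,bm}

\begin{document}
\title{Lyapunov exponents of light and heavy particles in a strongly sheared random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the separation of two inertial particles in a steady shear with weak white-in-time fluctuations. We prove that the Lyapunov exponent has a complete asymptotic expansion in the Stokes time $\tau$ and find two corrections in closed form. The first is $\delta\lambda/\lambda=+4\lambda\tau$, so weak inertia enhances stretching. This replaces the published value $-46.5\lambda\tau$. In the strong-shear limit we extend the second-order result to all positive moments of the separation. For arbitrary $\tau$ we find the growth rate of the $n$-th moment with a relative error of at most $16/[7(n-1)]$. We also compute the Lyapunov dimension for weak inertia, and show that it exceeds two for heavy particles, whose exponents scale as $\tau^{-4/7}$.
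\end{abstract}

\maketitle

\section{Introduction}

Droplets and dust grains do not follow the fluid that carries them. They can therefore gather into clusters even when the fluid is incompressible. Below the viscous scale, both the dispersal of a cloud and its clustering are governed by the Lyapunov exponents of the particle motion.

For isotropic short-correlated flows much is known about these exponents. There are series in the Stokes time $\tau$ and a path-coalescence transition in compressible flows \cite{MW,DMOW}, a $\tau^{-2/3}$ law for heavy particles \cite{BCH}, a pairing rule \cite{FH}, and a proof of ergodicity \cite{GHW}. Real flows often have a mean shear as well, which orients the clusters \cite{NJGP}. The simplest model adds weak white noise of intensity $D$ to a shear of rate $s$. Tracers in this flow tumble, and they separate at a rate $\lambda_0\sim(Ds^2)^{1/3}$ \cite{CKLT,Tur}.

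The closest work to ours is that of Sizov \cite{Siz}, who added inertia to this model. For $D\tau\ll s\tau\ll1$ he reported the correction $\delta\lambda/\lambda\approx-46.5\lambda\tau$ and concluded that inertia weakens mixing. He also found the first correction to the growth rates of high moments by a saddle-point argument. He left open the Lyapunov dimension, the regime $s\tau\gg1$, and the existence of a transition at larger inertia. We know of no later treatment of these questions.

Let $2\Delta$ be $s^2$ times the intensity of the relevant gradient fluctuation, so that $\Delta\sim Ds^2$. Inertia enters through the Stokes number $\epsilon=\tau\Delta^{1/3}$, and no condition on $s\tau$ is needed. In Section \ref{sec:lyap} we prove that in the strong-shear limit
\begin{equation}
\lambda_1=\lambda_0+4\tau\lambda_0^2-\tau^2(32\lambda_0^3+2\Delta)+O(\tau^3\Delta^{4/3}),\qquad
\lambda_0=\frac{3^{1/3}\Gamma(2/3)}{2\Gamma(1/3)}\,\Delta^{1/3}.
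\label{main}
\end{equation}
The first correction has the opposite sign to that of \cite{Siz}. We establish it also for the full isotropic noise used there. The same calculation gives all positive moments to second order in $\tau$.

In Section \ref{sec:high} we bound the growth rates of the moments from both sides, for every $\tau$. The bounds confirm the saddle-point result of \cite{Siz} and show a crossover from $n^{4/3}$ to $n^{8/7}$. In Section \ref{sec:dim} we find the second exponent and the Lyapunov dimension, and we treat heavy particles. Section \ref{sec:concl} lists what remains open.

\section{Lyapunov exponent}
\label{sec:lyap}

\subsection{The model}

The separation $\mathbf R=(x,y)$ obeys
\begin{equation}
\tau\ddot R_i+\dot R_i=s\,y\,\delta_{i1}+\sigma_{ik}R_k,\qquad
\langle\sigma_{ik}(t)\sigma_{jl}(0)\rangle=D(3\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})\delta(t).
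\label{model}
\end{equation}
The It\^o and Stratonovich readings coincide. We measure separations in phase space. Let $M(t)$ be the $4\times4$ propagator, let $\lambda_1\ge\dots\ge\lambda_4$ be its Lyapunov exponents, and put
\[
\Lambda(n)=\lim_{t\to\infty}t^{-1}\ln\langle\|M(t)\|^n\rangle,\qquad n>0 .
\]

Define $\Delta=3Ds^2/2$, $\epsilon=\tau\Delta^{1/3}$ and $\kappa=(3D/2s)^{1/3}$. Measure time in units of $\Delta^{-1/3}$ and replace $y$ by $\kappa y$. Then
\[
\epsilon\ddot{\mathbf R}+\dot{\mathbf R}=(A+\tilde\sigma)\mathbf R,\qquad A=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The component $\xi=\tilde\sigma_{21}$ has correlation $2\delta(t)$. All other covariances of $\tilde\sigma$ are constant multiples of $\kappa^2$ or $\kappa^4$. We take $0\le\kappa\le1$ and call $\kappa=0$ the \emph{strong-shear limit}. In this limit $y$ can be eliminated, and in the original units
\begin{equation}
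P(\partial_t)x=\xi x,\qquad P(\gamma)=\gamma^2(1+\tau\gamma)^2,\qquad\langle\xi(t)\xi(0)\rangle=2\Delta\delta(t).
\label{scalar}
\end{equation}

For any $\kappa$, introduce slow and fast variables
\[
\mathbf p=(u,v)=\mathbf R+\epsilon\dot{\mathbf R}+\epsilon A\mathbf R,\qquad
\mathbf f=(f,g)=\mathbf R-(1-2\epsilon A)\mathbf p .
\]
Since $A^2=0$, they satisfy exactly
\begin{equation}
\dot{\mathbf p}=A\mathbf p+\tilde\sigma\mathbf R,\qquad
\dot{\mathbf f}=-(\epsilon^{-1}+A)\mathbf f-(1-2\epsilon A)\tilde\sigma\mathbf R,\qquad
\mathbf R=(1-2\epsilon A)\mathbf p+\mathbf f .
\label{pf}
\end{equation}

Let $L$ be the backward generator of $X=(\mathbf p,\mathbf f)$. We use two standard facts about linear stochastic equations. First \cite{FK,AOP}, the direction of $X$ has a stationary distribution $\nu$ such that
\begin{equation}
\lambda_1=\int LF\,d\nu
\label{FKh}
\end{equation}
whenever $F-\ln|X|$ is a smooth function of the direction. Second, by the Krein--Rutman theorem for positive semigroups \cite{Nag}, there is a probability measure $\nu_n$ on the unit sphere such that
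\begin{equation}
\int LF\,d\nu_n=\Lambda(n)\int F\,d\nu_n
\label{KR}
\end{equation}
for all smooth $F$ homogeneous of degree $n$. As in the adjoint expansion method of \cite{APW}, we shall expand $F$ rather than the distribution.

\subsection{The fast variables are rarely large}

An expansion in $\mathbf f$ fails where $|\mathbf f|\gg|\mathbf p|$, so we first show that this region has negligible weight. The statement is made general because it is needed again in Section \ref{sec:dim}. Constants $c,C>0$ do not depend on $\epsilon$ or $\kappa$, and $O(\epsilon^\infty)$ means $O(\epsilon^N)$ for every $N$.

\medskip\noindent\textbf{Lemma.} \emph{Let $X=(\mathbf p,\mathbf f)$ have the generator $L=-\epsilon^{-1}\mathcal N+L'$. Here $\mathcal N=(\Gamma\mathbf f)\cdot\partial_{\mathbf f}$ for a fixed matrix $\Gamma$ with $\mathbf f\cdot\Gamma\mathbf f\ge c|\mathbf f|^2$, and $L'$ generates a linear It\^o equation whose coefficients are bounded uniformly in $\epsilon$. Suppose that for some $a$ and all $X(0)$
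\begin{equation}
\langle|X(1)|^2\rangle\ge c\,\epsilon^a|X(0)|^2 .
\label{nondeg}
\end{equation}
Put $h=|\mathbf f|^2/|X|^2$. Then every stationary distribution of the direction satisfies $\nu(h\ge1/4)=O(\epsilon^\infty)$.}

\medskip\noindent\emph{Proof.} Let $r=\mathbf f\cdot\Gamma\mathbf f/|X|^2\ge ch$. The fast drift changes $\ln|X|$ at the rate $-r/\epsilon$, and $h$ at the rate $-2r(1-h)/\epsilon$. Hence, for integer $k\ge1$ and $n\ge0$,
\begin{equation}
L\big(h^k|X|^n\big)\le|X|^n\Big\{-\frac c\epsilon h^k\,[2k(1-h)+nh]+C_{k,n}h^{k-1}\Big\}.
\label{drift}
\end{equation}

Take $n=2$ and $|X(0)|=1$. The averages $m_k=\langle h^k|X|^2\rangle$ obey $\dot m_k\le-(2c/\epsilon)m_k+C_km_{k-1}$, and $m_0$ is bounded on $[0,1]$. By induction $m_k=O(\epsilon^k)$ on $[1-2^{-k},1]$. So the event $h(1)>1/4$ contributes only $O(\epsilon^\infty)$ to (\ref{nondeg}). Since $\langle|X(1)|^4\rangle\le C$, the Cauchy--Schwarz inequality gives, from every initial point,
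\begin{equation}
\mathrm{Prob}\{h(1)\le1/4\}\ge c\,\epsilon^{2a}.
\label{return}
\end{equation}

Next let $I$ be a closed interval in $(0,1)$ and $I'\subset(0,1)$ a slightly larger one. Choose a smooth nondecreasing $\psi$ with $\psi'=1$ on $I$ and $\psi'=0$ outside $I'$. Stationarity, $\int L\psi(h)\,d\nu=0$, gives $\nu(h\in I)\le C\epsilon\,\nu(h\in I')$. Iterating over nested intervals gives $\nu(h\in I)=O(\epsilon^\infty)$.

Finally, let $\chi(h)\ge0$ be smooth, equal to $1$ for $h\le1/4$ and to $0$ for $h\ge1/2$. By stationarity and the previous step,
\[
\int|e^{L}\chi-\chi|\,d\nu\le\int|L\chi|\,d\nu=O(\epsilon^\infty).
\]
For $h\ge1/2$ the integrand on the left is at least $c\epsilon^{2a}$, by (\ref{return}). Thus $\nu(h\ge1/2)=O(\epsilon^\infty)$. The previous step covers $1/4\le h\le1/2$. $\square$

\medskip
System (\ref{pf}) has this form with $\Gamma=1$. To check (\ref{nondeg}), note that $v$ is a martingale whose quadratic variation grows at a rate of at least $2x^2$. Therefore $\langle v(1)^2\rangle\ge2\int_0^\epsilon\bar x^2dt$, where $\bar x=\langle x\rangle$ solves $\partial_t^2(1+\epsilon\partial_t)^2\bar x=0$. Rescaling time by $\epsilon$ shows that this integral is at least $c\sum_{j=0}^3\epsilon^{2j+1}\bar x^{(j)}(0)^2$. These four derivatives determine $X(0)$ through a matrix polynomial in $\epsilon$, which gives (\ref{nondeg}).

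\subsection{Expansion to all orders}

Write $L'=\sum_i\epsilon^iK_i$, a finite sum, and let $\Pi$ denote evaluation at $\mathbf f=0$. We solve $LF=\sum_j\epsilon^jc_j$ by a formal series $F=\sum_j\epsilon^jF_j$. Here $F_0-\ln|\mathbf p|$ depends only on the direction of $\mathbf p$. The other $F_j$ are polynomials in $\mathbf f$, smooth for $\mathbf p\ne0$ and homogeneous of degree zero in $X$. At order $\epsilon^j$,
\begin{equation}
\mathcal NF_{j+1}=\sum_{i=0}^jK_iF_{j-i}-c_j .
\label{rec}
\end{equation}
Applying $\Pi$ gives a Poisson equation on the circle for $\Pi F_j$. Its operator $L_0=\Pi K_0\Pi$ is the tracer generator. The rest of (\ref{rec}) determines $(1-\Pi)F_{j+1}$, because $\mathcal N$ is invertible on polynomials without a constant term.

On the circle, $L_0$ is elliptic for $\kappa>0$. For $\kappa=0$ its noise vanishes only at $u=0$, where its drift does not. It therefore satisfies H\"ormander's condition and has a unique stationary distribution. Each Poisson equation then has a smooth solution for exactly one value of $c_j$ \cite{AOP}, and we normalize that solution to zero mean.

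The subelliptic estimates \cite{Hor} are uniform for $0\le\kappa\le1$. So are the bounds on the solutions: otherwise a normalized sequence of them would converge to a nonconstant function annihilated by $L_0$. The coefficients are polynomials in $\kappa^2$. Subtracting the equations at $\kappa$ and at $0$ thus gives, by induction, $c_j(\kappa)=c_j(0)+O(\kappa^2)$.

Now insert $\chi\sum_{j\le N}\epsilon^jF_j+(1-\chi)\ln|X|$ into (\ref{FKh}). For $h\le1/4$ the integrand is $\sum_{j<N}\epsilon^jc_j+O(\epsilon^N)$. Elsewhere it is $O(1/\epsilon)$. By the Lemma,
\begin{equation}
\lambda_1=\sum_{j<N}\epsilon^jc_j(\kappa)+O(\epsilon^N)
\label{series}
\end{equation}
for every $N$, uniformly in $\kappa$. The term $c_0(\kappa)$ is the tracer exponent.

The same proof expands $\Lambda(n)$ for fixed $n>0$. Take the $F_j$ homogeneous of degree $n$, and replace $c_j$ in (\ref{rec}) by $\sum_ic_iF_{j-i}$. The recursion is solvable because the principal eigenvalue of $L_0$ is simple, with a smooth positive eigenfunction $F_0$ \cite{AOP}. Jensen's inequality and (\ref{series}) give $\Lambda(n)\ge n\lambda_1\ge-C$. Then (\ref{KR}) and (\ref{drift}) give $\int h^kd\nu_n=O(\epsilon^k)$ for all $k$. Inserting $\chi\sum_{j\le N}\epsilon^jF_j$ into (\ref{KR}) bounds the remainder by $O(\epsilon^N)$.

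\subsection{The first two corrections}

It remains to compute the formal coefficients at $\kappa=0$. With $\partial_*=\partial_v-\partial_g$, Eq.~(\ref{pf}) gives
\[
L'=v\partial_u-g\partial_f+(u-2\epsilon v+f)^2(\partial_*+2\epsilon\partial_f)^2 ,
\]
so that
\[
K_0=v\partial_u-g\partial_f+(u+f)^2\partial_*^2,\qquad K_1=-4v(u+f)\partial_*^2+4(u+f)^2\partial_*\partial_f .
\]
Put $\phi=\Pi F$ and $F=\phi+\epsilon U_1+\epsilon^2U_2+\dots$. The recursion yields
\[
U_1=(2uf+f^2/2)\,\phi_{vv},\qquad U_2=-2ug\,\phi_{vv}+(\text{terms divisible by }f).
\]
The operator $\Pi K_0$ annihilates terms divisible by $f$. The remaining contributions are
\[
\Pi K_1\phi=-4uv\phi_{vv},\quad\Pi K_2\phi=4v^2\phi_{vv},\quad\Pi K_1U_1=8u^3\phi_{vvv},\quad\Pi K_0U_2=4u^3\phi_{vvv}.
\]
Hence $\phi$ is governed by
\begin{equation}
L_{\rm eff}=v\partial_u+(u-2\epsilon v)^2\partial_v^2+12\epsilon^2u^3\partial_v^3+O(\epsilon^3).
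\label{Leff}
\end{equation}

Let $z=v/u$ and $\partial=u\partial_v=\partial_z$. On functions $|u|^n\psi(z)$ we have $L_0=\partial^2-z^2\partial+nz$. Conjugation by the formal series $e^{\epsilon\partial^2}$ replaces $z$ by $z-2\epsilon\partial$, so
\begin{equation}
e^{-\epsilon\partial^2}L_{\rm eff}\,e^{\epsilon\partial^2}=L_0+2\epsilon(1-n)\partial+\epsilon^2(16\partial^3+4z^2\partial^2)+O(\epsilon^3).
\label{conj}
\end{equation}
Direct calculation gives
\[
[L_0,\partial]=2z\partial-n,\qquad[L_0,z\partial^2]=2\partial^3+3z^2\partial^2+2(1-n)z\partial,\qquad L_0\partial=\partial^3-z^2\partial^2+nz\partial ,
\]
and therefore
\begin{equation}
16\partial^3+4z^2\partial^2=4[L_0,z\partial^2-\partial]+8L_0\partial-4n .
\label{ident}
\end{equation}
All these operators have polynomial coefficients in $(u,v)$, so nothing is singular at $u=0$. If $n$ is read as the Euler operator $u\partial_u+v\partial_v$, the identities also apply to logarithmically homogeneous $\phi$. In that case $n\phi=1$ and $n\partial\phi=0$.

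To order $\epsilon^2$, the operator (\ref{ident}) enters only through its matrix element between the unperturbed left and right eigenvectors. The commutator contributes nothing. The factor $L_0$ becomes its eigenvalue, or zero in the logarithmic case. What remains is a constant plus $L_0+E\partial$, the generator of the tracer equation
\[
\ddot x=(E+\xi)x
\]
with an additional mean gradient $E$. Denote the exponents of this equation by $\lambda^{\rm tr}(E)$ and $\Lambda^{\rm tr}(n,E)$. We have shown that
\begin{align}
\lambda_1&=\lambda^{\rm tr}(2\epsilon)-4\epsilon^2+O(\epsilon^3),\label{lamE}\\
\Lambda(n)&=\Lambda^{\rm tr}\big(n,\;2(1-n)\epsilon+8\epsilon^2\Lambda^{\rm tr}(n,0)\big)-4n\epsilon^2+O(\epsilon^3),\qquad n>0 .\label{LamE}
\end{align}
In particular, the first-order correction to $\Lambda(n)$ vanishes at $n=1$.

The function $\lambda^{\rm tr}$ is known from the theory of one-dimensional localization \cite{Hal,DG}:
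\[
\lambda^{\rm tr}(E)=\mathrm{Re}\,\Omega(E),\qquad\Omega=\frac{d}{dE}\ln[\mathrm{Bi}(E)+i\,\mathrm{Ai}(E)].
\]
Here $\Omega'=E-\Omega^2$ and $\Omega(0)=2\lambda_0e^{-i\pi/3}$, with $\lambda_0=0.3645\ldots$ The first two derivatives of $\lambda^{\rm tr}$ at zero are thus $-\mathrm{Re}\,\Omega^2=2\lambda_0^2$ and $1+2\,\mathrm{Re}\,\Omega^3=1-16\lambda_0^3$. Equation (\ref{lamE}) becomes
\[
\lambda_1=\lambda_0+4\lambda_0^2\epsilon-(32\lambda_0^3+2)\epsilon^2+O(\epsilon^3)\approx0.3645+0.531\,\epsilon-3.55\,\epsilon^2,
\]
which is (\ref{main}). For the full noise (\ref{model}), the uniform expansion (\ref{series}) gives, in the original units,
\begin{equation}
\frac{\lambda_1(\tau)-\lambda_1(0)}{\lambda_1(0)}=4\tau\lambda_1(0)\Big[1+O(\epsilon)+O\big((D/s)^{2/3}\big)\Big].
\label{rel}
\end{equation}
This form does not depend on how $D$ is normalized. Its range of validity contains the whole regime considered in \cite{Siz}, so the coefficient $-46.5$ given there must be replaced by $+4$.

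The sign can be understood from (\ref{Leff}). The kicks are proportional to $u-2\epsilon v$, which is approximately the value that $u$ had a time $2\epsilon$ earlier. They are weakened while the pair separates and strengthened while it approaches. The pair therefore stays longer in stretching orientations.

The second moment provides an independent check. The Green function of $P(\partial_t)$ is $G=t-2\tau+(t+2\tau)e^{-t/\tau}$. By the It\^o isometry, $\langle x^2\rangle$ obeys a renewal equation with kernel $2\Delta G^2$. Its growth rate $\Lambda$ solves $2\Delta\int_0^\infty G^2e^{-\Lambda t}dt=1$, that is,
\[
\Lambda^3(1+\tau\Lambda)^3(2+\tau\Lambda)^3=8\Delta\,[5(1+\tau\Lambda)^2-1].
\]
In scaled units this gives $\Lambda^3=4-8\epsilon\Lambda+8\epsilon^2\Lambda^2+O(\epsilon^3)$. Equation (\ref{LamE}) gives the same, since $\Lambda^{\rm tr}(2,E)$ solves $\Lambda^3=4+4E\Lambda$.

\section{Large $n$ at arbitrary inertia}
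\label{sec:high}

From now on we work with the strong-shear equation (\ref{scalar}). A constant fluctuation $\xi=P(\gamma)$ produces growth at the rate $\gamma$, at a cost in action of $P(\gamma)^2/4\Delta$ per unit time. This is the saddle point behind the $n^{4/3}$ law for tracers \cite{Tur,FLRT} and behind the calculation in \cite{Siz}. We show that no time-dependent fluctuation does better at leading order, whatever the inertia.

For $n>1$, let $\gamma>0$ maximize $\gamma-P(\gamma)^2/[4\Delta(n-1)]$, and call the maximum $\Phi$. The condition $PP'=2\Delta(n-1)$ gives
\begin{equation}
\gamma^3(1+\tau\gamma)^3(1+2\tau\gamma)=(n-1)\Delta,\qquad\Phi=\gamma\,\frac{3+7\tau\gamma}{4+8\tau\gamma}.
\label{saddle}
\end{equation}

For a lower bound, shift $\xi$ by the constant $P=P(\gamma)$. The Girsanov density of the shift is
\[
J=\exp\Big(\frac P{2\Delta}\int_0^t\xi\,dt'-\frac{P^2t}{4\Delta}\Big).
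\]
The shifted mean $\langle xJ\rangle$ solves (\ref{scalar}) with $\xi=P$, so it equals $e^{\gamma t}$ for suitable initial data. H\"older's inequality gives
\[
e^{\gamma t}\le\langle|x|^n\rangle^{1/n}\exp\frac{P^2t}{4\Delta(n-1)} ,
\]
and so $\Lambda(n)\ge n\Phi$.

For an upper bound we build a norm adapted to this fluctuation. Put $(r_1,r_2,r_3,r_4)=(0,\tau^{-1},\tau^{-1},0)$ and $b_j=\gamma+r_j$. Define $x_1=x$ and $x_{j+1}=(\partial_t+r_j)x_j/b_j$. Then (\ref{scalar}) reads
\[
\dot x_j=\gamma x_j+b_j(x_{j+1}-x_j),\quad j=1,\dots,4,\qquad x_5=\xi x_1/P .
\]
Let $T=\sum_jb_j^{-1}=P'/P$ and
\[
V=\sum_{j=1}^4\frac{x_j^2}{Tb_j}=\frac\alpha2(x_1^2+x_4^2)+\frac\beta2(x_2^2+x_3^2),\qquad
\alpha=\frac{1+\tau\gamma}{1+2\tau\gamma}\in[\tfrac12,1],\quad\beta=1-\alpha .
\]
In this notation $\Delta/P^2=T/[2(n-1)]$ and $\Phi=\gamma-1/(2T)=\gamma(1-\alpha/4)$. It\^o's formula gives
\begin{equation}
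\frac{LV^{n/2}}{nV^{n/2}}=\gamma-\frac1{2T}\left[\frac{S+2x_1x_4}V-\frac{n-2}{n-1}\,\frac{x_1^2x_4^2}{V^2}\right]+\frac{\gamma x_1^2}{2(n-1)V},
\label{ito}
\end{equation}
where $S=(x_1-x_2)^2+(x_2-x_3)^2+(x_3-x_4)^2+(x_4-x_1)^2$.

The bracket is at least $1+[SV-(V-x_1x_4)^2]/V^2$. We claim that $SV\ge(V-x_1x_4)^2$. Write $x_{1,4}=a\pm d$ and $x_{2,3}=c\pm e$. Then
\begin{align*}
V&=\alpha(a^2+d^2)+\beta(c^2+e^2),\\
V-x_1x_4&=\beta(c-a)a+\beta(c-a)c+(1+\alpha)d^2+\beta e^2,\\
S&=2(a-c)^2+6d^2-4de+6e^2 .
\end{align*}
By the Cauchy--Schwarz inequality,
\[
\frac{(V-x_1x_4)^2}V\le\frac\beta\alpha(a-c)^2+\frac{(1+\alpha)^2}\alpha d^2+\beta e^2\le(a-c)^2+\frac92d^2+\frac12e^2 .
\]
The quantity $S$ exceeds the last expression by $(a-c)^2+\frac32d^2-4de+\frac{11}2e^2\ge0$. This proves the claim.

Since $x_1^2\le2V/\alpha$, the right side of (\ref{ito}) is at most $\Phi+\gamma/[\alpha(n-1)]$. Also $\gamma/(\alpha\Phi)=4/[\alpha(4-\alpha)]\le16/7$. Gronwall's inequality now completes the proof of
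\begin{equation}
n\Phi\le\Lambda(n)\le n\Phi\left[1+\frac{16}{7(n-1)}\right]\qquad\text{for all }n>1\text{ and all }\tau>0 .
\label{bounds}
\end{equation}

For $n\gg1$ the two limits of (\ref{saddle}) are
\begin{equation}
n\Phi\simeq
\begin{cases}
\frac34n^{4/3}\Delta^{1/3}-\tau n^{5/3}\Delta^{2/3},&n\epsilon^3\ll1,\\[3pt]
\frac78n^{8/7}(\Delta/2\tau^4)^{1/7},&n\epsilon^3\gg1 .
\end{cases}
\end{equation}
The first line is the result of \cite{Siz}, whose saddle-point section considers the moment of order $2n$ with the normalization $2\Delta=Ds^2$. The second line shows that inertia changes the exponent of $n$ once $n$ exceeds $\epsilon^{-3}$.

\section{Lyapunov dimension and heavy particles}
\label{sec:dim}

\subsection{Structure of the spectrum}

Substitute $x=e^{-t/2\tau}w$ in (\ref{scalar}) and measure time in units of $(\tau^4/\Delta)^{1/7}$. This gives
\begin{equation}
(\partial_t^2-\theta^2)^2w=\xi w,\qquad\theta=\tfrac12\epsilon^{-3/7},\qquad\langle\xi(t)\xi(0)\rangle=2\delta(t).
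\label{sa}
\end{equation}
We allow $\theta=0$ too. For two solutions $w$ and $\tilde w$, Eq.~(\ref{sa}) conserves the symplectic form
\[
\omega=w\tilde w'''-w'\tilde w''+w''\tilde w'-w'''\tilde w-2\theta^2(w\tilde w'-w'\tilde w).
\]
Its exponents are therefore $\pm\gamma_1(\theta)$ and $\pm\gamma_2(\theta)$. This is the pairing rule $\lambda_1+\lambda_4=\lambda_2+\lambda_3=-1/\tau$, known for inertial particles from Fouxon and Horvai \cite{FH}.

We next show that the propagators generate the whole symplectic group. Let $A_0$ be the drift matrix of (\ref{sa}), and for a vector $a$ let $N_a=a\,\omega(\cdot,a)$. The noise matrix is $N_b$ with $b=(0,0,0,1)$. Conjugating it by the free motion gives $N_{b(t)}$, where $b(t)=e^{tA_0}b$. These matrices obey
\[
[N_a,N_{a'}]=-\omega(a,a')\,(N_{a+a'}-N_a-N_{a'}).
\]
The function $\omega(b(t),b(t'))=(t-t')^3/6+\dots$ is analytic and not identically zero. Moreover, the vectors $b(t)$ from any time interval span $\mathbb R^4$. Hence the Lie algebra generated by these $N_{b(t)}$ contains every $N_a$, and so equals $\mathfrak{sp}(4,\mathbb R)$.

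By the support theorem, the support of the time-one propagator contains $e^{A_0}\exp(cN_{b(-t)})$ for all real $c$ and $0<t<1$. It thus generates $Sp(4,\mathbb R)$. This group acts irreducibly on $\mathbb R^4$ and on the five-dimensional space $W$ of bivectors annihilated by $\omega$. The top exponents on these two spaces are $\gamma_1$ and $\gamma_1+\gamma_2$.

Two theorems on products of independent random matrices now apply. If the support generates a Zariski-dense subgroup of the symplectic group, the exponents are distinct \cite{GR,GM}. The top exponent is continuous at an irreducible law, under weak convergence with uniformly integrable logarithmic norms \cite{FK}. The moment conditions hold for linear stochastic equations with bounded coefficients. Consequently $\gamma_1(\theta)>\gamma_2(\theta)>0$, and both are continuous for $\theta\ge0$.

\subsection{Light particles}

Now take $\tau$ as the unit of time. Equations (\ref{pf}) then hold with $\epsilon$ replaced by $1$ and with noise intensity $2\mu$, where $\mu=\epsilon^3$. The bivector $Y=X\wedge\tilde X$ of two solutions obeys a linear It\^o equation $\dot Y=(\hat A+\xi\hat B)Y$. There is no cross term, since the noise matrix has rank one. The top exponent of this equation on $W$ is $\lambda_1+\lambda_2$.

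The matrix $\hat A$ has a simple zero eigenvalue, with coordinate $p=u\tilde v-v\tilde u$. Its other eigenvalues are $-1$ and $-2$. In the time $\mu t$, and with a suitable norm on the fast subspace, the generator has the form required by the Lemma, with $\mu$ in place of $\epsilon$. The slow coordinate is a martingale:
\begin{equation}
\dot p=(u\tilde x-x\tilde u)\,\xi=[-2p+(u\tilde f-f\tilde u)]\,\xi .
\label{area}
\end{equation}

To verify (\ref{nondeg}), expand $p$ at $t=1$ in iterated It\^o integrals. This gives $\langle p^2\rangle=\sum_k(2\mu)^kQ_k(Y(0))$, where
\[
Q_k(Y)=\int_{0<t_1<\dots<t_k<1}p\big(e^{(1-t_k)\hat A}\hat B\cdots\hat Be^{t_1\hat A}Y\big)^2\,dt_1\cdots dt_k .
\]
If all $Q_k(Y)$ vanish, then by analyticity $p$ vanishes on the smallest subspace that contains $Y$ and is invariant under $\hat A$ and $\hat B$. Irreducibility forces $Y=0$. Hence some finite sum $Q_0+\dots+Q_K$ is positive definite on $W$, and $\langle p^2\rangle\ge c\mu^K|Y(0)|^2$. Since $\langle p^2\rangle$ cannot decrease, this bound persists to $t=1/\mu$.

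The argument leading to (\ref{series}) now applies. No Poisson equation arises, because the slow space is one-dimensional. By (\ref{area}) the leading coefficient is $\Pi L'\ln|p|=(-2p)^2\partial_p^2\ln|p|=-4$. In the original units,
\begin{equation}
\lambda_1+\lambda_2=-4\Delta\tau^2\,[1+O(\epsilon^3)].
\label{sum}
\end{equation}
Together with (\ref{main}), this gives the Lyapunov dimension \cite{KY}:
\begin{equation}
d_L=1+\frac{\lambda_1}{|\lambda_2|}=2-\frac{8\,\Gamma(1/3)}{3^{1/3}\Gamma(2/3)}\,\epsilon^2+16\,\epsilon^3+O(\epsilon^4).
\label{dL}
\end{equation}
The dimension deficit is about $10.97\,\epsilon^2$. It is quadratic in $\tau$, whereas in isotropic white-noise flows it is linear \cite{Bec,DMOW}.

\subsection{Heavy particles}

As $\epsilon\to\infty$ we have $\theta\to0$ in (\ref{sa}). By continuity,
\begin{equation}
\lambda_i=[\gamma_i(0)+o(1)]\,(\Delta/\tau^4)^{1/7},\qquad i=1,2,
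\label{heavy}
\end{equation}
where $\gamma_1(0)>\gamma_2(0)>0$ are the exponents of $w''''=\xi w$. Both spatial directions are now stretched. By the pairing rule, the Lyapunov dimension in phase space is
\[
d_L=4-\frac2{1+\tau\lambda_1}=4-\frac{2+o(1)}{\gamma_1(0)}\,\epsilon^{-3/7}.
\]

The quantity $\tau(\lambda_1+\lambda_2)$ is a continuous function of $\epsilon$ alone. It is negative for small $\epsilon$ by (\ref{sum}), and positive for large $\epsilon$ by (\ref{heavy}). It therefore changes sign at a Stokes time equal to a universal constant times $(Ds^2)^{-1/3}$. There $d_L$ passes through the dimension of space, which is the usual criterion for the end of fractal clustering \cite{Bec}. For $D\ll s$ this Stokes time lies in the range $D\tau\ll1\ll s\tau$ that \cite{Siz} left open.

\section{Conclusion}
\label{sec:concl}

In a strongly sheared random flow, weak inertia raises the Lyapunov exponent by the relative amount $4\lambda\tau$. To second order in $\tau$, its effect on every positive moment reduces to a mean velocity gradient and a uniform contraction acting on tracers. High moments are given at any inertia by (\ref{saddle}), with the error bound (\ref{bounds}). The Lyapunov dimension first drops below two, quadratically in $\tau$. It crosses two at $\tau\sim(Ds^2)^{-1/3}$ and tends to four for heavy particles.

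The expansion (\ref{series}) and the correction (\ref{rel}) were proved with all components of the noise. The other explicit results concern the strong-shear limit (\ref{scalar}).

Several questions remain. We have shown that $\lambda_1>0$ for small and for large $\epsilon$, so path coalescence could occur only in a bounded range of $\epsilon$ away from zero. We expect that it does not occur at all, but we have not proved this. We have not shown that $\lambda_1+\lambda_2$ changes sign only once, and we have not evaluated $\gamma_{1,2}(0)$. Fluctuations with a finite correlation time are also not covered.

\end{document}
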